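\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\W}{\mathscr W}
\newcommand{\E}{\mathscr E}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The cost of injectivity]{Monotone Mappings of Least Energy\\ and the Cost of Injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In models of elasticity one forbids interpenetration of matter by minimizing only over limits of homeomorphisms. We ask when this restriction raises the minimum in a homotopy class. For the energies $\iint\|Dh\|^p$, where $1<p<\infty$ and $\|\cdot\|$ is any orthogonally invariant norm, the answer is the following.
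\begin{center}\textit{Injectivity costs no energy on every pair of compact Riemannian\\ surfaces if and only if $p=2$.}\end{center}
The positive half allows traction free boundary and needs no hypothesis on curvature or convexity. The negative half is realized by Klein bottles, with the target arbitrarily close to flat, and it holds for the Lipschitz constant as well. When the target is the round sphere, injectivity is free for all these energies at once:
\begin{center}\textit{Every map of nonzero degree from a $2$-sphere to the round sphere can be\\ replaced by a monotone map that stretches no tangent vector more.}\end{center}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X$ and $\Y$ be compact connected smooth Riemannian surfaces, with or without boundary, and let $h_\circ\colon\X\to\Y$ be a diffeomorphism. We study the energies
\begin{equation}\label{energy}
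\E_p[h]=\iint_\X\|Dh\|^p,\qquad 1<p<\infty .
\end{equation}
Here $\|\cdot\|$ is any norm on $2\times2$ matrices that is invariant under left and right multiplication by $O(2)$. The Hilbert--Schmidt norm $|\cdot|$ gives the Dirichlet and $p$-harmonic integrals. The operator norm with $p=2$ gives the Reshetnyak energy.

There are two natural classes of competitors. The larger one, $\mathscr C_p$, consists of the continuous maps in $\W^{1,p}(\X,\Y)$ that take $\partial\X$ into $\partial\Y$ and are homotopic to $h_\circ$ through such maps. They may slide along the boundary, and they may fold. The smaller one, $\mathscr M_p$, consists of the \emph{monotone} members of $\mathscr C_p$, that is, the uniform limits of homeomorphisms. By Youngs' theorem \cite{Yo} this agrees with the usual notion of monotonicity. For the approximation of such maps by diffeomorphisms in the Sobolev norm see \cite{IO2}.

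Iwaniec and Onninen \cite{IO1} minimized the Dirichlet integral among limits of homeomorphisms between planar domains. For doubly connected domains they recognized the minimizers by their Hopf differentials. The class $\mathscr M_p$ is the physically relevant one, but it admits only inner variations. It therefore matters whether the constraint can be dropped.

\begin{definition}
\emph{Injectivity is free} for $\E_p$ if $\ \inf_{\mathscr M_p}\E_p=\inf_{\mathscr C_p}\E_p$.
\end{definition}

The classical univalence theorems are results of this kind. The first is the Rad\'o--Kneser--Choquet theorem \cite{Du}. For closed surfaces of nonpositive curvature there are the theorems of Schoen--Yau \cite{SY} and Sampson \cite{Sa}. For the Dirichlet integral on closed surfaces the curvature hypothesis can be removed, by Jost--Schoen \cite{JS} combined with Coron--H\'elein \cite{CH}. For other energies the available results restrict the geometry of the target. We mention the $p$-harmonic theorem of Adamowicz, J\"a\"askel\"ainen and Koski \cite{AJK}, the theorem of Petrunin and Stadler on saddle maps into uniquely geodesic discs \cite{PS}, and Thurston's extremal Lipschitz homeomorphisms between hyperbolic surfaces \cite{Th}.

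We determine the energies \eqref{energy} for which no such restriction is needed.

\begin{theorem}[Conformally invariant energies]\label{thm:conf}
For all $\X,\Y,h_\circ$ and every invariant norm, the infimum of $\E_2$ over $\mathscr C_2$ is attained by a monotone map.
\end{theorem}

In particular this applies to the traction free problem between smooth planar domains of any finite connectivity. The integrand need not be differentiable or strictly convex.

\begin{theorem}[The cost of injectivity]\label{thm:gap}
Let $\mathbb K$ be the Klein bottle and $h_\circ=\mathrm{id}$. There are smooth metrics $g$ on $\mathbb K$, arbitrarily $\mathscr C^\infty$-close to a flat one, with the following property. For $\Y=(\mathbb K,g)$, every invariant norm and every $p\in(1,\infty)\setminus\{2\}$, there is a smooth metric $\gamma$ such that for $\X=(\mathbb K,\gamma)$
\[
\inf_{\mathscr C_p}\E_p<\inf_{\mathscr M_p}\E_p .
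\]
The same holds with the Lipschitz constant in place of $\E_p$.
\end{theorem}

\begin{corollary}
Injectivity is free for $\E_p$, for all compact Riemannian surfaces and all $h_\circ$, if and only if $p=2$.
\end{corollary}

Thus the Jost--Schoen--Coron--H\'elein theorem has no $p$-harmonic analogue for global minimizers on general surfaces. We know of no earlier example in which a convex energy \eqref{energy} is lowered by folding within the homotopy class of a surface diffeomorphism.

The metrics of Theorem \ref{thm:gap} have some positive curvature and live on a nonorientable surface. These two features do not by themselves create a gap. Let $\Sp\subset\R^3$ be the round sphere and $\mathbb P^2$ the round projective plane. Call a continuous map $\X\to\Sp$ \emph{essential} if $\X$ is a $2$-sphere and the degree is nonzero. Call a continuous map $\X\to\mathbb P^2$ essential if $\X$ is a projective plane and the map is an isomorphism on $\pi_1$. The metric of $\X$ is arbitrary.

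\begin{theorem}[Pointwise domination]\label{thm:dom}
Let $\Y$ be $\Sp$ or $\mathbb P^2$, and let $f\in\W^{1,p}(\X,\Y)$, $2<p\leqslant\infty$, be essential. Then there is a monotone map $h\in\W^{1,p}(\X,\Y)$ such that, for almost every $x$,
\begin{equation}\label{dom}
|Dh(x)\xi|\leqslant|Df(x)\xi|\qquad\text{for all }\xi\in T_x\X .
\end{equation}
\end{theorem}

Consequently $h$ has no more energy than $f$ for \emph{every} integrand that increases with the Cauchy--Green tensor, whether convex or not. For the regular integrands of Definition \ref{def:reg} we can say more. They include the Sacks--Uhlenbeck integrands $(1+|Dh|^2)^\alpha$, $\alpha>1$.

\begin{theorem}[Diffeomorphic minimizers]\label{thm:diffeo}
Let $\Y$ be $\Sp$ or $\mathbb P^2$. The energy of a regular integrand attains its minimum among essential maps, and every minimizer is a $\mathscr C^\infty$-diffeomorphism.
\end{theorem}

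The hypersphericity of a surface is the supremum of the radii of the round spheres onto which it admits a $1$-Lipschitz map of nonzero degree. Guth \cite{Gu} proved that for a Riemannian $2$-sphere it agrees, up to a bounded factor, with its degree one counterpart. He also showed that this fails in high genus. Theorem \ref{thm:dom} removes the factor.

\begin{corollary}
The hypersphericity of a Riemannian $2$-sphere equals its degree one hypersphericity, and it is attained by a monotone map.
\end{corollary}

The proof of Theorem \ref{thm:conf} maximizes the least Dirichlet energy over metrics on the target. This idea goes back to Gerstenhaber and Rauch \cite{GR}. Martin and Yao \cite{MY} recently combined it with \cite{CH} for the $L^p$ mean distortion, using conformal metrics. We use metrics outside the conformal class, together with an area term. Theorem \ref{thm:diffeo} adapts Courant's nodal domain argument and its use on the sphere by Cheng \cite{Ch}. Theorem \ref{thm:gap} rests on an explicit fold.

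One case is not settled here. We do not know whether injectivity can cost energy between \emph{orientable} surfaces; see Question \ref{q}.

\section{Notation and Preliminaries}

\subsection{Norms}
We normalize $\|\mathrm{diag}(1,0)\|=1$. Then $\|F\|$ is at least the operator norm of $F$, with equality in rank one. The Jacobian of $h$ is denoted by $J_h$; only its absolute value is used.

\subsection{Monotone mappings}

\begin{lemma}[Compactness]\label{lem:cpt}
Let $\X,\Y$ be closed and orientable, of positive genus. A sequence of homeomorphisms with bounded Dirichlet energy has a subsequence that converges uniformly and weakly in $\W^{1,2}$.
\end{lemma}

\begin{proof}
By the Courant--Lebesgue lemma, each point is surrounded by a small circle whose image is short, uniformly along the sequence. A short Jordan curve in $\Y$ bounds a small disc, and its other complementary component is not simply connected. So the inside of the circle goes to the small disc, which proves equicontinuity.
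\end{proof}

\begin{lemma}[No crossing]\label{lem:cross}
Let $h$ be a monotone map of closed surfaces, and let $h(x)=h(x')$ with $x\ne x'$. Suppose that the partial derivatives of $h$ exist at both points in local coordinates, and that $Dh(x)\neq0\ne Dh(x')$. Then $Dh(x)$ and $Dh(x')$ have rank one and the same range.
\end{lemma}

\begin{proof}
Otherwise $v=\partial_ih(x)$ and $v'=\partial_jh(x')$ are linearly independent for some $i,j$. In a chart of $\Y$ the map
\[
(s,t)\mapsto h(x+se_i)-h(x'+te_j)=sv-tv'+o(|s|+|t|)
\]
winds once around $0$ on the boundary of a small square. The same holds with a nearby homeomorphism in place of $h$. That homeomorphism then identifies a point close to $x$ with a point close to $x'$, which is absurd.
\end{proof}

\subsection{Harmonic diffeomorphisms}

\begin{theorem}[Jost--Schoen \cite{JS}, Coron--H\'elein \cite{CH}]\label{thm:JSCH}
Let $\X$ be a closed Riemann surface of positive genus and $\rho$ any smooth metric on $\Y$. The homotopy class of a diffeomorphism $h_\circ$ contains a diffeomorphism that minimizes the Dirichlet energy $\iint_\X\tr h^*\rho$ among all continuous $\W^{1,2}$-maps in the class. The minimizer is unique, up to translations of $\X$ if $\X$ is a torus.
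\end{theorem}

The assertion on the torus is easily checked. The Hopf differential of the harmonic diffeomorphism $h$ is constant. After a rotation, $h^*\rho=\lambda|dz|^2+c\,dx_1^2$ with a function $\lambda>0$ and a constant $c\geqslant0$. For $k$ homotopic to the identity, the energy of $h\circ k$ is
\[
\iint\lambda(k)|Dk|^2+c\iint|\nabla k^1|^2\ \geqslant\ 2\iint\lambda+c\,|\X| ,
\]
and equality forces $k$ to be holomorphic.

\begin{lemma}[Symmetry]\label{lem:sym}
In Theorem \ref{thm:JSCH}, suppose that $h_\circ$ intertwines an anticonformal involution of $\X$ with an isometric involution of $(\Y,\rho)$. Then some minimizer intertwines them too, and it is equivariantly homotopic to $h_\circ$.
\end{lemma}

\begin{proof}
Let $\Gamma_\circ$ be the deck group of the universal cover of $\X$, and let $\Gamma$ be its extension by the lifts of the involution. A lift of $h_\circ$ identifies these groups with the corresponding groups of $\Y$. The $\Gamma_\circ$-equivariant lifts of minimizers form a single point, or an affine plane if $\X$ is a torus. For $\alpha\in\Gamma\setminus\Gamma_\circ$, the map $H\mapsto\alpha^{-1}H\alpha$ is an affine involution of this set, so it has a fixed point. The fixed point is $\Gamma$-equivariant. Join it to the lift of $h_\circ$ along the geodesics of an invariant metric of constant curvature.
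\end{proof}

\section{Conformally Invariant Energies, Proof of Theorem \ref{thm:conf}}

\subsection{A dual description of the integrand}
Let $\mathcal K$ be the convex set of pairs $(\rho,a)$, with $\rho$ a nonnegative symmetric matrix and $a\geqslant0$, such that
\begin{equation}\label{K}
\tr(F^T\rho F)+a\,|\det F|\leqslant\|F\|^2\qquad\text{for all }F .
\end{equation}
This set is $O(2)$-invariant and has nonempty interior.

\begin{lemma}\label{lem:dual}
For each $F$, equality holds in \eqref{K} for some $(\rho,a)\in\mathcal K$. The same pair gives equality for all matrices $tFS$ with $t>0$ and $S\in O(2)$.
\end{lemma}

\begin{proof}
Choose $B$ of dual norm one with $\langle B,F\rangle=\|F\|$. For every matrix $G$,
\[
\|G\|^2\geqslant\max_{S\in O(2)}\langle B,GS\rangle^2=|B^TG|^2+2\,|\det B|\,|\det G| ,
\]
because the maximum of $\langle B,GS\rangle$ is the sum of the singular values of $B^TG$. Equality holds for $G=F$. Take $(\rho,a)=(BB^T,2|\det B|)$.
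\end{proof}

\subsection{Reduction to closed surfaces}
If $\X$ is a sphere, a projective plane or a disc, the class of $h_\circ$ contains a conformal diffeomorphism. It is a minimizer, since $\|F\|^2\geqslant\|I\|^2|\det F|$ with equality for conformal $F$, and since all competitors are onto. We exclude these three cases.

If $\X$ is not closed and orientable, pass to the orientable doubles of $\X$ and $\Y$. These are closed surfaces of positive genus. Each carries an orientation reversing involution whose fixed set is the original boundary. The double of $\X$ is a Riemann surface, and $\E_2$ depends only on the conformal structure of $\X$. The double of $\Y$ has an invariant smooth structure in which its metric is continuous. Members of $\mathscr C_2$ lift to equivariant maps with twice the energy. Equivariant diffeomorphisms and homotopies descend.

We therefore assume that $\X,\Y$ are closed and orientable, of positive genus, and that the metric of $\Y$ is continuous. Put $m=\inf_{\mathscr C_2}\E_2$, with no symmetry imposed. We shall find $h$ with $\E_2[h]\leqslant m$ that is a uniform limit of diffeomorphisms homotopic to $h_\circ$. If involutions are present, the diffeomorphisms and the homotopies will be equivariant. This proves the theorem.

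\subsection{The auxiliary Dirichlet integrals}
By invariance, $\mathcal K$ defines a convex set $\mathcal K_y$ at each $y\in\Y$. Let $\mathscr P$ be the convex set of smooth sections $P=(\rho,a)$ with values in the interior of $\mathcal K_y$. For such a section, $\rho$ is a smooth metric on $\Y$. Define
\[
L(k,P)=\iint_\X\tr k^*\rho+\iint_\Y a,\qquad \Phi(P)=\min_{k\in\mathscr C_2}L(k,P).
\]
The functional $L$ is nonnegative and affine in $P$. It is lower semicontinuous in $k$ under uniform and weak $\W^{1,2}$-convergence. Its minimizers are described by Theorem \ref{thm:JSCH}.

A smooth $k\in\mathscr C_2$ is onto, so $\iint_\Y a\leqslant\iint_\X a(k)|J_k|$. By \eqref{K}, $L(k,P)\leqslant\E_2[k]$. Smooth maps are dense in $\mathscr C_2$, and hence
\begin{equation}\label{Phi}
\Phi(P)\leqslant m\qquad\text{for all }P\in\mathscr P .
\end{equation}
On monotone maps these integrals recover the energy.

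\begin{lemma}\label{lem:rec}
If $h\in\mathscr M_2$, then $\E_2[h]\leqslant\sup_{P\in\mathscr P}L(h,P)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. By Lusin's theorem there is a compact set $K\subset\{Dh\neq0\}$ with $\iint_K\|Dh\|^2\geqslant\E_2[h]-\varepsilon$ such that, on $K$, the partial derivatives exist classically, $Dh$ is continuous, and the area formula holds.

Let $y\in h(K)$. By Lemmas \ref{lem:cross} and \ref{lem:dual}, a single pair in $\mathcal K_y$ gives equality in \eqref{K} for $F=Dh(x)$ at all $x\in K\cap h^{-1}(y)$. Move this pair slightly into the interior and extend it to a smooth local section $(\rho,a)$. By compactness of $K$,
\begin{equation}\label{near}
\tr h^*\rho+a(h)|J_h|\geqslant(1-\varepsilon)\|Dh\|^2
\end{equation}
at all $x\in K$ with $h(x)$ near $y$. A partition of unity on $\Y$ now gives $P\in\mathscr P$ satisfying \eqref{near} on all of $K$.

By Lemma \ref{lem:cross}, $h$ is injective on $K\cap\{J_h\ne0\}$. Hence $\iint_Ka(h)|J_h|\leqslant\iint_\Y a$, and $L(h,P)\geqslant(1-\varepsilon)(\E_2[h]-\varepsilon)$.
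\end{proof}

\begin{lemma}[Saddle point]\label{lem:saddle}
Let $\mathscr Q$ be the convex hull of finitely many sections in $\mathscr P$. Let $P_*$ maximize $\Phi$ on $\mathscr Q$, and let $h$ minimize $L(\cdot,P_*)$. Then $L(h,P)\leqslant m$ for every $P\in\mathscr Q$.
\end{lemma}

\begin{proof}
The maximum exists because $\Phi$ is upper semicontinuous. Given $P\in\mathscr Q$ and $0<t<1$, let $k_t$ be a diffeomorphism minimizing $L(\cdot,(1-t)P_*+tP)$. Then
\[
(1-t)L(k_t,P_*)+tL(k_t,P)\leqslant\Phi(P_*)\leqslant L(k_t,P_*).
\]
It follows that $L(k_t,P)\leqslant\Phi(P_*)$ and $L(k_t,P_*)\leqslant\Phi(P_*)/(1-t)$. By Lemma \ref{lem:cpt}, the maps $k_t$ converge to some $k\in\mathscr C_2$ along a sequence $t\to0$. By semicontinuity, $k$ minimizes $L(\cdot,P_*)$ and $L(k,P)\leqslant\Phi(P_*)$. The uniqueness in Theorem \ref{thm:JSCH} shows that $k$ and $h$ differ by a conformal automorphism of $\X$. Thus $L(h,P)=L(k,P)\leqslant m$, by \eqref{Phi}.
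\end{proof}

\subsection{Completion of the proof}
Choose sections $P_1,P_2,\dots$ that are uniformly dense among the invariant sections in $\mathscr P$, or in all of $\mathscr P$ if there is no involution. Apply Lemma \ref{lem:saddle} to the convex hull of $P_1,\dots,P_n$. By Lemma \ref{lem:sym} we may take the minimizer to be an equivariant diffeomorphism $h_n$, equivariantly homotopic to $h_\circ$. We have $L(h_n,P_j)\leqslant m$ for $j\leqslant n$.

The case $j=1$ bounds the Dirichlet energies. So a subsequence converges to an equivariant $h\in\mathscr M_2$, and $L(h,P)\leqslant m$ for all invariant $P$. Since $h$ is equivariant, $L(h,P)$ does not change when $P$ is averaged over the involution. The bound therefore holds on all of $\mathscr P$, and Lemma \ref{lem:rec} gives $\E_2[h]\leqslant m$. \qed

\section{A Folded Klein Bottle, Proof of Theorem \ref{thm:gap}}

We fold the Klein bottle so that a M\"obius band is covered three times. A monotone competitor is forced to keep the middle sheet. That sheet fits the target only after half a turn along the band, and the neighboring sheets must then be stretched.

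\subsection{The target and the fold}
Write $\mathbb K=\R^2/\Gamma$, where $\Gamma$ is generated by
\[
\alpha(x,y)=(x+10,-y),\qquad\beta(x,y)=(x,y+4).
\]
Let $Z$ be the union of the horizontal lines at odd integer heights and the $\Gamma$-orbits of the segments $\{(t,t):|t|\leqslant1\}$ and $\{(t,2+t):|t|\leqslant1\}$. In each of the strips $|y|\leqslant1$ and $1\leqslant y\leqslant3$, the segments of slope $1$ cross the midline at $x\in20\Z$. Those of slope $-1$ cross it at $x\in10+20\Z$.

Take any smooth $\Gamma$-invariant function $0\leqslant\psi\leqslant1$ whose zero set is exactly $Z$, and put
\[
g=(1+\psi)(dx^2+dy^2).
\]
We may take $\psi$ as small as we like in $\mathscr C^\infty$. A curve has the same length in $g$ as in the flat metric only if it lies in $Z$ or is constant.

Choose a smooth odd function $\phi$ with $\phi(y+4)=\phi(y)+4$ and $\phi(y)=y$ on $[1,3]$. We require it to decrease from $1$ to $-1$ on $[-\frac12,\frac12]$, and to increase from $-1$ to $1$ on $[\frac12,1]$. The map
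\[
f(x,y)=(x,\phi(y))
\]
commutes with $\Gamma$. It descends to a map of $\mathbb K$ homotopic to the identity.

\subsection{A weighted graph}
In the source, mark the points
\[
a_1=(-1,\tfrac12),\quad a_1'=(11,\tfrac12),\quad a_2=(-1,1),\quad a_2'=(11,1),
\]
and draw seven edges:
\begin{itemize}
\item for $j=1,2$, the horizontal segments $u_j$ from $a_j$ to $a_j'$, and $v_j$ from $a_j'$ to $a_j+(20,0)$;
\item the arc $c_1=\{(\phi(y),y):|y|\leqslant\frac12\}$, which joins $a_1$ to $\alpha^{-1}a_1'$;
\item the segment $c_2=\{(t,2+t):|t|\leqslant1\}$, which joins $a_2$ to $(\beta\alpha)^{-1}a_2'$;
\item the vertical segment $s$ from $a_1$ to $a_2$.
\end{itemize}
They project to an embedded graph $G\subset\mathbb K$. Let $\ell_h(e)$ be the $g$-length of the curve $h|_e$. The map $f$ sends every edge other than $s$ into $Z$, and
\[
\ell_f(u_j)=12,\quad\ell_f(v_j)=8,\quad\ell_f(c_j)=2\sqrt2,\quad 2\leqslant\ell_f(s)<3 .
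\]
Put
\[
N(h)=\sum_{j=1}^2\big[\ell_h(u_j)+\ell_h(v_j)\big],\qquad
T(h)=\sum_{j=1}^2\Big[\ell_h(c_j)+\frac{\ell_h(v_j)}{\sqrt2}\Big].
\]
Then $N(f)=40$ and $T(f)=12\sqrt2$.

\begin{proposition}\label{prop:graph}
There are $\Lambda,\delta>0$ such that the weighted length $\LL(h)=\Lambda N(h)+T(h)+\delta\,\ell_h(s)$ satisfies
\[
\LL(h)\geqslant\LL(f)+\delta
\]
for every monotone map $h$ of $\mathbb K$ that is homotopic to the identity.
\end{proposition}

\begin{proof}
Such a map has a lift $H=(H^1,H^2)$ that commutes with $\Gamma$. The image of $u_j\cup v_j$ joins a point to its translate by $(20,0)$. Hence $N(h)\geqslant40$. Moreover,
\begin{equation}\label{order}
y\mapsto\min_xH^2(x,y)\quad\text{is nondecreasing.}
\end{equation}
Indeed, if $h$ is a homeomorphism, then $H$ is open and $H-\mathrm{id}$ is bounded. So the minimum in \eqref{order} is also the minimum over the half-plane above height $y$. The property passes to uniform limits.

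\emph{Step 1.} Fix $\delta$ and suppose that no $\Lambda$ works. Then there are maps $h_n$ with
\[
n\,\big(N(h_n)-40\big)+T(h_n)+\delta\,\ell_{h_n}(s)<12\sqrt2+4\delta .
\]
All the edge lengths are bounded. The heights $H_n^2(a_1)$ are bounded too. This is because $H_n(u_1)$ joins the heights $H_n^2(a_1)$ and $H_n^2(a_1')$, while $H_n(c_1)$ joins $H_n^2(a_1)$ and $-H_n^2(a_1')$. Translate the lifts by powers of $\alpha^2$ and parametrize the edges with constant speed. A subsequence converges to an equivariant map $H$ of the lifted graph, for which
\begin{equation}\label{limit}
N=40,\qquad T+\delta\,\ell(s)\leqslant12\sqrt2+4\delta .
\end{equation}

Since $N=40$, the lines $y=\frac12$ and $y=1$ are mapped without backtracking onto horizontal lines in $Z$. Their heights $k_1,k_2$ are odd integers. By equivariance, the lines $y=-\frac12$ and $y=3$ go to the heights $-k_1$ and $4-k_2$. Now \eqref{order} gives
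\[
-k_1\leqslant k_1\leqslant k_2\leqslant4-k_2 ,
\]
so $k_1=k_2=1$.

Write $H(a_j)=(x_j,1)$ and $H(a_j')=(x_j+10+\tau_j,1)$. Then $\ell(v_j)=10-\tau_j$. The curve $H(c_1)$ joins $(x_1,1)$ to $(x_1+\tau_1,-1)$, and $H(c_2)$ joins $(x_2,1)$ to $(x_2+\tau_2,3)$. Therefore
\begin{equation}\label{cal}
\ell(c_j)+\frac{\ell(v_j)}{\sqrt2}\geqslant\sqrt{4+\tau_j^2}+\frac{10-\tau_j}{\sqrt2}\geqslant6\sqrt2 .
\end{equation}
Comparing with \eqref{limit}, we find
\begin{equation}\label{close}
|x_1-x_2|\leqslant\ell(s)\leqslant4,\qquad T\leqslant12\sqrt2+4\delta .
\end{equation}

\emph{Step 2.} Suppose that this happens for a sequence $\delta\to0$, and pass to the limit once more. Then equality holds throughout \eqref{cal} for both $j$. Thus $\tau_j=2$, and each $H(c_j)$ is a straight segment contained in $Z$. The segment $H(c_1)$ has slope $-1$, so $x_1+1\in10+20\Z$. The segment $H(c_2)$ has slope $1$, so $x_2+1\in20\Z$. Hence $|x_1-x_2|\geqslant10$, contrary to \eqref{close}.
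\end{proof}

From now on we write $\LL(h)=\sum_ew_e\,\ell_h(e)$, where all $w_e>0$, and we abbreviate $\ell_e=\ell_f(e)$.

\subsection{The Lipschitz constant}
Let $\gamma=f^*g+\varepsilon g$. Then $\Lip f\leqslant1$. A monotone Lipschitz map $h$ homotopic to the identity satisfies
\[
\LL(f)+\delta\leqslant\LL(h)\leqslant\Lip h\cdot\big(\LL(f)+C\sqrt\varepsilon\,\big).
\]
For small $\varepsilon$ this bounds $\Lip h$ from below by a constant greater than $1$.

\subsection{The energies $\E_p$}
Thicken $G$ into a ribbon made of disjoint closed discs $D_v$, one for each vertex, and disjoint strips $R_e\cong[0,1]^2$, one for each edge. The strip $R_e$ has coordinates $(t,r)$ and is attached to the discs along $t=0$ and $t=1$. Choose a smooth metric $\gamma_\circ$ on $\mathbb K$ that equals $dt^2+dr^2$ on every strip.

Compose $f$ with a collapse of the ribbon onto $G$, and reparametrize along the edges. This gives a Lipschitz map $f_\circ$ homotopic to the identity. It is constant on each $D_v$, and on $R_e$ it depends only on $t$ and has constant speed $\ell_e$.

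Let $h\in\mathscr M_p$ and set
\[
\lambda_e=\iint_{R_e}|\partial_th|,\qquad\theta=\Big(\sum_v\iint_{D_v}\|Dh\|^p\Big)^{1/p}.
\]
We claim that
\begin{equation}\label{avg}
\sum_ew_e\lambda_e+C\theta\geqslant\LL(f)+\delta,
\end{equation}
where $C$ does not depend on $h$.

Identify each $D_v$ with the unit disc. Choose independently and uniformly a number $r_e\in(0,1)$ for each edge, and a point $z_v$ with $|z_v|<\frac12$ for each vertex. Draw the lines $r=r_e$ in the strips, and join their endpoints to the points $z_v$ by straight segments. The resulting graph is $\chi(G)$ for a homeomorphism $\chi$ isotopic to the identity. So Proposition \ref{prop:graph} applies to $h\circ\chi$.

Now take expectations. The line in $R_e$ contributes $w_e\lambda_e$. The image of the segment from $z_v$ to a fixed boundary point $\zeta$ has expected length at most $C\iint_{D_v}\|Dh(z)\|\,|z-\zeta|^{-1}$. Averaging $|z-\zeta|^{-1}$ over an arc of points $\zeta$ gives a kernel bounded by $C\log\big(2/(1-|z|)\big)$. This kernel lies in $L^{p/(p-1)}$, so H\"older's inequality proves \eqref{avg}.

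Define a weight $\sigma_\circ$ to be $w_e\ell_e^{1-p}$ on $R_e$, a large constant $M$ on the discs, and $0$ elsewhere. By Jensen's inequality and the convexity of $\lambda\mapsto\lambda^p$,
\[
\iint_{R_e}\sigma_\circ\|Dh\|^p\geqslant w_e\ell_e^{1-p}\lambda_e^p\geqslant w_e\ell_e+p\,w_e(\lambda_e-\ell_e).
\]
Sum over $e$ and use \eqref{avg}. Fix $M$ so large that $pC\theta-M\theta^p\leqslant(p-1)\delta$ for all $\theta\geqslant0$. Then
\[
\iint\sigma_\circ\|Dh\|^p\geqslant\LL(f)+p\delta-pC\theta+M\theta^p\geqslant\LL(f)+\delta
\]
for every $h\in\mathscr M_p$. On the other hand, $\iint\sigma_\circ\|Df_\circ\|^p=\LL(f)$. Hence there is a smooth positive function $\sigma\geqslant\sigma_\circ$ with $\iint\sigma\|Df_\circ\|^p<\LL(f)+\delta$.

Finally, since $p\neq2$, we may set
\[
\gamma=\sigma^{2/(2-p)}\gamma_\circ .
\]
The energy $\E_p$ for the metric $\gamma$ is exactly the $\sigma$-weighted energy for $\gamma_\circ$. Thus $\E_p[f_\circ]<\LL(f)+\delta\leqslant\inf_{\mathscr M_p}\E_p$. \qed

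\section{The Round Sphere}

Essential maps into $\mathbb P^2$ lift to maps $\widetilde\X\to\Sp$ that are \emph{odd} with respect to the deck involution of the double cover $\widetilde\X$. Every odd map has odd degree. So throughout this section the source is a sphere and the target is $\Sp$. In the projective case, all maps are odd and all other data are invariant.

\subsection{Regular integrands}

\begin{definition}\label{def:reg}
Let $W(x,C)$ be a smooth function of a point $x\in\X$ and a nonnegative quadratic form $C$ on $T_x\X$. It is \emph{regular} of order $m>2$ if $\partial W/\partial C$ is positive definite and, in local coordinates, the function $F(x,\xi)=W(x,\xi^T\xi)$ of $\xi\in\R^{3\times2}$ satisfies
\[
F\geqslant c^{-1}V^m-c,\qquad F_{\xi\xi}\geqslant c^{-1}V^{m-2}I,\qquad|\partial_x^i\partial_\xi^jF|\leqslant cV^{m-j}
\]
for $i+j\leqslant2$, where $V=(1+|\xi|^2)^{1/2}$. Its energy is $\iint_\X W(x,Dh^TDh)$, defined on $\W^{1,m}(\X,\Sp)$.
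\end{definition}

The embedding of $\W^{1,m}$ into the continuous maps is compact. So the direct method gives a minimizer among essential maps.

\begin{lemma}\label{lem:smooth}
Every such minimizer is smooth.
\end{lemma}

\begin{proof}
This is Morrey's two-dimensional regularity theory \cite[\S1.11]{Mo}; compare \cite[Proposition 2.3]{SU}. We recall the argument. In a chart of $\Sp$, the minimizer is a H\"older continuous extremal $z$ of an integrand with natural growth of order $m$. For such extremals the difference quotient estimate \cite[Theorem 1.11.1$'$]{Mo} gives $w=V^{m/2-1}Dz\in\W^{1,2}_{\rm loc}$, where $V=(1+|Dz|^2)^{1/2}$. In two dimensions this implies $V\in L^q_{\rm loc}$ for all $q<\infty$.

Test the differentiated equation with $\eta^2(Dz-Q)$, where $\eta$ is a cutoff function and $Q$ a constant matrix. This gives
\[
\iint\eta^2|Dw|^2\leqslant c\iint V^{m-2}|Dz-Q|^2|D\eta|^2+c\iint\eta^2V^{m+2}.
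\]
We have $V^{m-2}|Dz-Q|^2\leqslant c\,|w-(1+|Q|^2)^{(m-2)/4}Q|^2$. So for a suitable $Q$, Poincar\'e's inequality on an annulus yields
\[
\iint_{B_r}|Dw|^2\leqslant c\iint_{B_{2r}\setminus B_r}|Dw|^2+cr .
\]
Hole filling and Morrey's lemma show that $Dz$ is H\"older continuous. Schauder theory completes the proof.
\end{proof}

We also use the theorem of Hartman and Wintner \cite{HW}. Let $u\not\equiv0$ solve $\Div(A\nabla u)+\lambda u=0$ on a connected surface, with smooth coefficients and $A$ positive definite. Then $u$ vanishes to finite order at each of its zeros. After a linear change of variables, its lowest order Taylor term there is a harmonic polynomial.

\subsection{Proof of Theorem \ref{thm:diffeo}}
Let $h$ be a minimizer. Put $C=Dh^TDh$, $A=\frac{\partial W}{\partial C}(x,C)$ and $\lambda=\tr(AC)$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\Div(A\nabla h)+\lambda h=0 .
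\end{equation}
Its coefficients depend on $h$ only through $C$. Fix $v\in\Sp$ and let $u=\langle h,v\rangle$. Since $h$ is onto, $u$ takes both signs.

\emph{The sets $\{u>0\}$ and $\{u<0\}$ are connected.} Suppose that we reverse the sign of $u$ on some of its nodal domains and keep the other two coordinates of $h$. In other words, we reflect these parts of $h$ in the great circle orthogonal to $v$. The result is a Lipschitz map $k$ into $\Sp$ with $Dk^TDk=C$ almost everywhere.

If $k$ is essential, it is a minimizer too. By Lemma \ref{lem:smooth} it is then smooth, and it solves the same linear equation \eqref{EL}. By unique continuation, $\langle k,v\rangle$ cannot agree with $u$ on one nodal domain and with $-u$ on another.

In the spherical case, $\deg h$ is the sum of the local degrees $\deg(h,U,v)$ over the components $U$ of $\{u>0\}$. Choose $U$ with nonzero local degree, and reverse the sign on all the other components of $\{u>0\}$. Then $\deg k=\deg(h,U,v)\ne0$. So there are no other components. The same argument with $-v$ handles $\{u<0\}$.

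In the projective case, the involution pairs the nodal domains, and the two domains in a pair have opposite signs. Reversing the sign on one pair leaves the map odd. So there is only one pair.

\emph{The gradient of $u$ does not vanish on $\{u=0\}$.} Suppose that $u$ and $\nabla u$ both vanish at $x_\circ$. By the Hartman--Wintner theorem, four short segments issue from $x_\circ$ on which $u$ has alternating signs in cyclic order. Since $\{u>0\}$ is connected, the two positive segments can be completed to a Jordan curve in $\{u>0\}\cup\{x_\circ\}$. On a sphere this curve separates the two negative segments, which contradicts the connectedness of $\{u<0\}$.

If $Dh(x)$ were not onto at some $x$, there would be a unit vector $v$ orthogonal both to $h(x)$ and to the range of $Dh(x)$. We have just excluded this. So $h$ is a local diffeomorphism between spheres, and hence a diffeomorphism. In the projective case it descends to a diffeomorphism onto $\mathbb P^2$. \qed

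\subsection{Proof of Theorem \ref{thm:dom}}
First let $f$ be smooth. For $\varepsilon>0$ give $\X$ the metric $\gamma_\varepsilon=Df^TDf+\varepsilon\gamma$, where $\gamma$ is its original metric. Take traces and areas with respect to $\gamma_\varepsilon$. For an integer $q\geqslant2$, let
\[
W_q(C)=\tr C^q+3^{-q}(1+\tr C)^q .
\]
As a function of $\xi$, the first term is a power of a Schatten norm and hence a convex polynomial. The second term supplies the ellipticity. So $W_q$ is regular of order $2q$.

The eigenvalues of $Df^TDf$ with respect to $\gamma_\varepsilon$ are at most $1$, so $W_q\leqslant3$ along $f$. Theorem \ref{thm:diffeo} therefore gives a diffeomorphism $h_q$ whose largest singular value $\mu_q$ satisfies
\[
\iint_\X\mu_q^{2q}\leqslant3\,|\X| .
\]
As $q\to\infty$, a subsequence converges uniformly, and weakly in every $\W^{1,r}$ with $r<\infty$. The limit is monotone. By lower semicontinuity it is $1$-Lipschitz with respect to $\gamma_\varepsilon$. Letting $\varepsilon\to0$ along a subsequence, we obtain a monotone map that satisfies \eqref{dom}.

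For general $f$, fix a finite exponent $r$ with $2<r\leqslant p$. Approximate $f$ uniformly and in $\W^{1,r}$ by smooth essential maps $f_j$. Let $h_j$ be monotone maps dominated by $f_j$. They are bounded in $\W^{1,r}$, so a subsequence converges uniformly and weakly to a monotone map $h$. For every smooth vector field $\xi$ and every measurable set $S$,
\[
\iint_S|Dh\,\xi|\leqslant\liminf_{j}\iint_S|Df_j\,\xi|=\iint_S|Df\,\xi| .
\]
A countable dense family of vector fields now gives \eqref{dom}. In particular, $h\in\W^{1,p}$. \qed

\section{Open Question}

The proof of Proposition \ref{prop:graph} uses the M\"obius band in an essential way. The glide reflection $\alpha$ exchanges the two outer sheets of the fold, so a monotone map cannot keep just one of them. On the orientable double cover this obstruction disappears.

\begin{question}\label{q}
Let $f$ be a Lipschitz map between closed \emph{orientable} Riemannian surfaces that is homotopic to a homeomorphism. Is $f$ homotopic to a monotone map $h$ satisfying \eqref{dom}, whatever the metric of the target?
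\end{question}

\end{document}
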